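\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\scrX}{\mathscr X}
\newcommand{\scrV}{\mathscr V}
\newcommand{\scrW}{\mathscr W}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrY}{\mathscr Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Supp}{Supp}

\title[The dynamical Brauer--Manin criterion]{The dynamical Brauer--Manin criterion holds almost always, but not always}
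\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V\subset\PP^N$ be a subvariety over a global field $K$, and let $P\notin V$ be a rational point. We prove unconditionally that, for $100\%$ of the endomorphisms of any given degree $d$, a congruence shows that the orbit of $P$ misses $V$. The one excluded case is that of hypersurfaces over $\Q$, where we obtain a proportion at least $1-\exp(-\gamma d/\log d)$. We also extend the dynamical Hasse principle for preperiodic subvarieties to a class of ramified morphisms. Finally, we show that the criterion of Hsia and Silverman is false for endomorphisms of $\PP^N_\Q$ for every $N\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an endomorphism of a variety $X$ over a global field $K$, let $V\subseteq X$ be a closed subvariety, and write $\OO_\varphi(P)=\{\varphi^n(P):n\ge0\}$ for the orbit of $P\in X(K)$. Hsia and Silverman \cite{HS} proposed that $V(K)\cap\OO_\varphi(P)$ should account for all the adelic points of $V$ in the closure of the orbit, provided that the orbit avoids the preperiodic subvarieties of $V$ of positive dimension. Over $\Q$, the congruence form of this \emph{dynamical Brauer--Manin criterion} reads
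\begin{equation}\label{eq:DBM}
V(\Q)\cap\OO_\varphi(P)=\emptyset\quad\Longrightarrow\quad
V(\Z/m\Z)\cap(\OO_\varphi(P)\bmod m)=\emptyset\ \text{ for some }m.
\end{equation}
Silverman and Voloch \cite{SV} proved the criterion for self-maps of $\PP^1$ of degree at least $2$.

In higher dimension, Amerik, Kurlberg, Nguyen, Towsley, Viray and Voloch gave two kinds of evidence. Their first result \cite[Theorem 1.1]{AKNTVV} is that a squarefree $m$ works for the cyclic part of the orbit with probability $1-o(1)$. It rests on unproved assumptions about the sizes of the orbits modulo primes, their independence, and the smoothness of their cycle lengths. Their second result \cite[Theorem 1.3]{AKNTVV} is unconditional, and concerns \'etale maps and invariant or preperiodic subvarieties. The aim of this paper is to replace the first result by unconditional theorems, to weaken the hypotheses of the second, and to disprove the criterion in general.

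Let $\oo$ be the ring of integers of $K$; for a function field, this means the ring of functions regular away from one fixed place. A \emph{prime} is a maximal ideal of $\oo$. We say that a prime $v$ \emph{separates} $P$ from $V$ if
\[
V(K_v)\cap\cC_v(\OO_\varphi(P))=\emptyset,
\]
where $\cC_v$ denotes $v$-adic closure. By compactness, a power of $v$ is then a modulus as in \eqref{eq:DBM}. We call $E\subseteq\oo^r$ \emph{negligible} if for every $\eta>0$ there is a nonzero ideal $\mathfrak a$ such that $E$ meets at most a proportion $\eta$ of the classes in $(\oo/\mathfrak a)^r$. Such a set has density zero in expanding boxes. We count endomorphisms of $\PP^N$ of degree $d$ through the tuples $F=(F_0,\dots,F_N)$ of forms of degree $d$ over $\oo$ that define them.

\begin{theorem}\label{thm:maps}
Let $V\subsetneq\PP^N_K$ be a closed subvariety and let $P\in\PP^N(K)\setminus V(K)$.
\begin{enumerate}
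\item[(a)] Suppose that $K\neq\Q$ or that $\codim V\ge2$. Fix $d\ge2$ and a finite set $S$ of primes. Then every $F$ outside a negligible set defines an endomorphism $\varphi$ for which some prime $v\notin S$ separates $P$ from $V$.
\item[(b)] Suppose that $K=\Q$. There are $\gamma,y_0>0$, depending only on $N$, $V$ and $P$, with the following property. If $y_0\le y\le d/N$ and $m=\prod_{y/2<p\le y}p$, then the endomorphisms $\varphi$ of degree $d$ satisfying
\[
V(\Z/m\Z)\cap(\OO_\varphi(P)\bmod m)=\emptyset
\]
have lower density at least $1-\exp(-\gamma y/\log y)$.
\end{enumerate}
\end{theorem}

If we let $V$ vary instead, then nothing at all has to be assumed about the dynamical system.

\begin{theorem}\label{thm:sections}
Let $\varphi$ be any endomorphism of a variety $X$ over $K$, let $P\in X(K)$, and let $s_1,\dots,s_r$ be sections that generate a line bundle on $X$. For $a=(a_{ij})\in\oo^{cr}$, let $V_a$ be the common zero locus of the sections $\sum_ja_{ij}s_j$, $1\le i\le c$. Suppose that $K\ne\Q$ or that $c\ge2$. Then there are infinitely many primes $v$, each of which separates $P$ from $V_a$ for all $a$ outside a negligible set depending on $v$.
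\end{theorem}

These theorems are proved in Section~\ref{sec:prob}. Theorems \ref{thm:maps}(a) and \ref{thm:sections} need no information on cycle lengths. They use that the closure of an orbit has dimension at most one over $\Q_p$, whereas $V(K_v)$ has codimension $[K_v:\Q_p]\codim V$. The gain from the degree of $K_v$ is familiar from Chabauty's method over number fields \cite{Siksek}. Theorem~\ref{thm:maps}(b) makes the smooth-number argument of \cite{AKNTVV}, which goes back to Poonen \cite{Poonen}, into a proof. Related results for exponential equations are the theorem of Bert\'ok and Hajdu \cite{BH} for almost all right-hand sides, and the theorem of Bacik \cite{Bacik} for two coprime linear recurrences, which assumes the $p$-adic Schanuel conjecture.

In Section~\ref{sec:Hasse} we turn to individual triples $(X,V,\varphi)$. Let $V_j$ be the Zariski closure of $\varphi^j(V)$. We call $V$ \emph{preperiodic} if there are only finitely many distinct $V_j$. The Zariski closure of $\bigcup_{j\ge k}V_j$ is independent of $k$ for large $k$. We denote it by $W$, and put
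\[
B=\{x\in W:\varphi\colon X\to X\text{ is ramified at }x\}.
\]

\begin{theorem}\label{thm:Hasse}
Let $\varphi$ be any endomorphism of a variety $X$ over $K$. Suppose that $\varphi^m(V)\subseteq V$ for some $m\geq1$, or that each irreducible component of $V$ is preperiodic. Let $P\in X(K)$ have an orbit disjoint from $V$.
\begin{enumerate}
\item[(a)] If $B=\emptyset$, then all but finitely many primes separate $P$ from $V$.
\item[(b)] If $\varphi$ is finite and $B$ is a finite set of preperiodic points, then every prime in a set of positive Dirichlet density separates $P$ from $V$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 1.3]{AKNTVV}, where $X$ is quasi-projective and $\varphi$ is \'etale everywhere, and also closed in the preperiodic case. For finite $V$, part (b) is essentially the avoidance theorem of \cite{BGHKST} and \cite{Huang}, whose Chebotarev argument we use. For \'etale maps we also remove the hypothesis on $V$, for almost all $P$ (Proposition~\ref{prop:points}).

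One would like to replace ``almost all'' by ``all'' in these results. The failures of the criterion recorded in \cite{HS,AKNTVV} come from automorphisms, or from orbits that enter a preperiodic subvariety of $V$. In Section~\ref{sec:counter} we show that there are others.

\begin{theorem}\label{thm:counter}
For every $N\ge3$ there is an endomorphism $\varphi$ of $\PP^N_\Q$ of degree $125$ with the following properties.
\begin{enumerate}
\item[(a)] There are a line $V$ that is not preperiodic and a point $P\in\PP^N(\Q)$ whose orbit misses $V$ but meets $V(\Z/m\Z)$ modulo every $m\geq1$.
\item[(b)] If $N\ge4$, there are a linear subspace $V'$ and a point $P'\in\PP^N(\Q)$ whose orbit misses $V'$, but whose closure in the full adelic space, real place included, contains an adelic point of $V'$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:DBM} fails even when $V$ contains no preperiodic subvariety of positive dimension. Part (b) refutes the criterion exactly as it is defined in \cite[\S1]{HS}. In \S\ref{subsec:closing} we list what remains open.

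\section{Probabilistic results}\label{sec:prob}

\subsection{Notation}
A variety is a reduced separated scheme of finite type over a field. For a prime $v$, let $\oo_v$ be the valuation ring of $K_v$, with uniformizer $\pi$ and residue field $\F_v$ of order $q$ and characteristic $p$. If $\scrX$ is a separated $\oo_v$-scheme of finite type, then $\scrX(\oo_v)=\varprojlim\scrX(\oo_v/\pi^k)$ is a compact open subset of $\scrX(K_v)$. For $Y\subseteq\scrX(\oo_v)$ we write $Y_{(k)}$ for the reduction of $Y$ modulo $\pi^k$. Implied constants never depend on $k$.

Put $\varepsilon_v=1/[K_v:\Q_p]$ if $K$ is a number field, and $\varepsilon_v=1/2$ otherwise. In a number field other than $\Q$, infinitely many rational primes fail to split completely. Hence, for an integer $c\geq 1$,
\begin{equation}\label{eq:admissible}
\text{if $K\ne\Q$ or $c\ge2$, then $\varepsilon_v<c$ for infinitely many primes $v$.}
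\end{equation}

\subsection{Orbits modulo prime powers}
In characteristic zero, the next lemma is a variant of known arguments on periods and on $p$-adic interpolation \cite{Fakhruddin,Poonen14}; see also \cite{MW} for orbit closures of polynomial maps of $\Z_p^n$. We need it for ramified maps and arbitrary schemes.

\begin{lemma}\label{lem:iterates}
Let $\varphi$ be an endomorphism of an $\oo_v$-scheme $\scrX$ of finite type. The iterates of $\varphi$ induce $O(q^{k\varepsilon_v})$ distinct self-maps of $\scrX(\oo_v/\pi^k)$. In positive characteristic they induce only $O(k)$.
\end{lemma}

\begin{proof}
A self-map of a finite set has an idempotent iterate. So we may choose $\psi=\varphi^M$ that is idempotent on $\scrX(\F_v)$, and that induces an idempotent map of $\mm_x/\mm_x^2$ at each of its fixed points $x\in\scrX(\F_v)$. Fix such an $x$, let $(R,\mm)$ be the local ring of $\scrX$ at $x$, and let $\sigma=\psi^*\colon R\to R$.

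The graded ring $\bigoplus\mm^i/\mm^{i+1}$ is generated over $\F_v$ in degree one, so $\sigma$ is idempotent on it. In other words, the additive map $\sigma(\sigma-1)$ sends $\mm^i$ into $\mm^{i+1}$ for all $i\geq0$. Therefore $\sigma^k(\sigma-1)^i$ sends $R$ into $\mm^{\min(i,k)}$. Now consider
\begin{equation}\label{eq:binomial}
\sigma^{k+p^j}-\sigma^k=\sum_{i=1}^{p^j}\binom{p^j}{i}\sigma^k(\sigma-1)^i .
\end{equation}
In characteristic $p$ only the last term survives, and we take the least $j$ with $p^j\ge k$. In characteristic zero, let $e=v(p)$ be the ramification index, so that $p\in\mm^e$. The binomial coefficient has $p$-adic valuation $j-\ord_pi$. We take the least $j\geq0$ such that $e(j-\ord_pi)+i\ge k$ for all $i\ge1$. Since $e\ord_pi-i$ is bounded above, $p^j\ll p^{k/e}=q^{k\varepsilon_v}$. In both cases \eqref{eq:binomial} sends $R$ into $\mm^k$.

A point of $\scrX(\oo_v/\pi^k)$ that reduces to $x$ is a homomorphism $R\to\oo_v/\pi^k$, and it kills $\mm^k$. So $\psi^{k+p^j}$ and $\psi^k$ agree on such points. As $\psi$ sends every point to one whose reduction is fixed, $\psi^{k+1+p^j}=\psi^{k+1}$ on all of $\scrX(\oo_v/\pi^k)$. Hence there are at most $M(k+1+p^j)$ distinct iterates of $\varphi$.
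\end{proof}

\begin{lemma}\label{lem:size}
Let $\scrX$ be a separated $\oo_v$-scheme of finite type, and let $V$ be a closed subscheme of its generic fibre of dimension at most $\delta$. Then $V(K_v)\cap\scrX(\oo_v)$ is a countable union of sets $Y$ with $|Y_{(k)}|\ll_Y q^{k\delta}$.
\end{lemma}

\begin{proof}
Replace $V$ by the reduced Zariski closure of $V(K_v)$. A reduced scheme with a dense set of rational points is geometrically reduced. So $V$ is smooth away from a closed subset of smaller dimension, to which we apply induction. By the implicit function theorem, the remaining points are covered by countably many Lipschitz images of balls $\oo_v^{\delta'}$ with $\delta'\le\delta$.
\end{proof}

\subsection{Empty intersections modulo prime powers}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
For all but finitely many $v$, the data $X$, $\varphi$, $P$, the line bundle and its generating sections extend to a separated model $\scrX$ over $\oo_v$. Take any such $v$ with $\varepsilon_v<c$; there are infinitely many by \eqref{eq:admissible}. The set $C=\cC_v(\OO_\varphi(P))$ lies in $\scrX(\oo_v)$, and $|C_{(k)}|\ll q^{k\varepsilon_v}$ by Lemma~\ref{lem:iterates}.

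At a point of $\scrX(\oo_v/\pi^k)$, one of the $s_j$ generates the line bundle. So exactly a proportion $q^{-kc}$ of the classes $a\bmod\pi^k$ give $c$ sections that all vanish at this point. Hence the $a$ with $C\cap V_a(K_v)\ne\emptyset$ occupy a proportion $O(q^{-k(c-\varepsilon_v)})$ of the classes modulo $\pi^k$. This tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}\textup{(a)}]
Let $c=\codim V$, and take $v\notin S$ with $\varepsilon_v<c$. Give the space of tuples $F$ over $\oo_v$ its Haar probability measure. Let $U$ be the open and closed set on which the resultant is a unit. Each $F\in U$ defines an endomorphism $\varphi_F$ of $\PP^N_{\oo_v}$. Put
\[
E_v=\{F\in U:\cC_v(\OO_{\varphi_F}(P))\cap V(K_v)\ne\emptyset\}.
\]
By compactness, $F\in U$ lies in $E_v$ if and only if $\OO_{\varphi_F}(P)_{(k)}$ meets $V(K_v)_{(k)}$ for every $k$. The $k$th condition depends only on $F\bmod\pi^k$, so $E_v$ is closed. We claim that it has measure zero.

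Let $\Gamma\subset\GL_{N+1}(\oo_v)$ be the stabilizer of $P$. It acts on $U$ by $F\mapsto g\circ F\circ g^{-1}$. This action is $\oo_v$-linear, so it preserves the measure. It replaces $C=\cC_v(\OO_{\varphi_F}(P))$ by $gC$. By Fubini's theorem, it suffices to show for each $F\in U$ that
\begin{equation}\label{eq:null}
\{g\in\Gamma:gC\cap V(K_v)\ne\emptyset\}\quad\text{has Haar measure zero.}
\end{equation}
For $j\ge0$, let $\Sigma_j$ be the set of points that are congruent to $P$ modulo $\pi^j$ but not modulo $\pi^{j+1}$. These sets cover $\PP^N(K_v)\setminus\{P\}$. In coordinates with $P=[1:0:\dots:0]$, the group $\Gamma$ contains all matrices $\left(\begin{smallmatrix}1&b\\0&D\end{smallmatrix}\right)$ with $b\in\oo_v^N$ and $D\in\GL_N(\oo_v)$. So it acts transitively on each $\Sigma_j$.

Since $gP=P\notin V$, it is enough to consider the event $g(C\cap\Sigma_j)\cap Y\ne\emptyset$, for one $j$ and one of the sets $Y$ of Lemma~\ref{lem:size}. For $x\in\Sigma_j$ and $k>j$, the reduction of $gx$ is uniformly distributed in $(\Sigma_j)_{(k)}$, which has at least $q^{(k-j-1)N}$ elements. So the event has measure at most
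\[
\frac{|C_{(k)}|\,|Y_{(k)}|}{q^{(k-j-1)N}}\ll q^{k\varepsilon_v}q^{k(N-c)}q^{-kN}=q^{-k(c-\varepsilon_v)}.
\]
Letting $k\to\infty$ proves \eqref{eq:null}, and the claim.

The resultant has degree $(N+1)d^N$ and is a nonzero polynomial modulo $v$, so the complement of $U$ has measure at most $(N+1)d^N/q$. All exceptional $F$ lie in the union of this complement and $E_v$. That union is closed, so for large $k$ it meets at most a proportion $2(N+1)d^N/q$ of the classes modulo $\pi^k$. By \eqref{eq:admissible} we may take $q$ arbitrarily large.
\end{proof}

\subsection{Empty intersections for a squarefree modulus}
An integer is \emph{$z$-smooth} if it has no prime factor larger than $z$. We use Dickman's theorem: for fixed $u\ge1$, the number of $L^{1/u}$-smooth positive integers up to $L$ is asymptotic to $\rho(u)L$ as $L\to\infty$, where $\rho(u)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}\textup{(b)}]
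Choose a primitive integral form $H$, of degree $h$, that vanishes on $V$ but not at $P$. We take $y_0$ so large that $H(P)\not\equiv0\pmod p$ for $p>y_0/2$, and we enlarge it as needed. The tuples with zero resultant have density zero. So it suffices to bound the probability of failure when $F$ is uniformly distributed modulo $m$. The reductions of $F$ modulo the various primes $p\mid m$ are then independent.

\smallskip\noindent\emph{Step 1: the reductions are random maps.}
Let $p\mid m$, so that $d>N(p-1)$. On $\PP^N(\F_p)$, the form
\[
X_0^{\,d-N(p-1)}\prod_{i=1}^N\bigl(X_0^{p-1}-X_i^{p-1}\bigr)
\]
vanishes everywhere except at $[1:0:\dots:0]$. A linear change of coordinates gives such a form for any other point. Hence the values of $F$ at fixed representatives of the $n=|\PP^N(\F_p)|$ points are independent and uniform in $\F_p^{N+1}$.

Let $x_0$ be the reduction of $P$, and put $x_{t+1}=[F(x_t)]$ as long as $F(x_t)\ne0$. When $x_t$ is defined, it is the reduction of $\varphi^t(P)$. For $a\ge0$ and $b\ge1$, let $\mathcal E_p(a,b)$ be the event that $x_0,\dots,x_{a+b}$ are defined, $x_0,\dots,x_{a+b-1}$ are distinct, and $x_{a+b}=x_a$. These events are disjoint. Given $\mathcal E_p(a,b)$, all the possible sequences are equally likely, and
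\begin{equation}\label{eq:rho}
\operatorname{Prob}\mathcal E_p(a,b)=\frac{(1-p^{-N-1})^{a+b}}{n}\prod_{i=1}^{a+b-1}\Bigl(1-\frac in\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: many cycle lengths are smooth.}
Put $L=\frac12(y/2)^{N/2}$. If $a,b\le L$, then $a+b\le\sqrt n$, so \eqref{eq:rho} is at least $1/(4n)\ge1/(8y^N)$. Call $p$ \emph{good} if $\mathcal E_p(a,b)$ holds for some $a\le L$ and some $\sqrt y$-smooth $b\le L$. Since $\sqrt y\ge L^{1/N}$, Dickman's theorem gives $\gg_NL^2\gg_N y^N$ such pairs. So each $p\mid m$ is good with probability bounded below in terms of $N$. By the prime number theorem and Hoeffding's inequality, there is $\gamma_1>0$ such that the set $\mathcal G$ of good primes satisfies
\begin{equation}\label{eq:good}
|\mathcal G|\ge\gamma_1y/\log y
\end{equation}
except with probability at most $\exp(-\gamma_1y/\log y)$.

\smallskip\noindent\emph{Step 3: the joint orbit misses $V$.}
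Condition on a set $\mathcal G$ satisfying \eqref{eq:good} and on the pairs $(a,b)$ of its members. The sequences $(x_t)$ for different $p\in\mathcal G$ remain independent. Each has preperiod at most $L$, and period dividing
\[
M=\prod_{\ell\le\sqrt y,\ \ell\text{ prime}}\ell^{\lfloor\log L/\log\ell\rfloor}\le L^{\sqrt y}.
\]
So only the times $0\le t\le L+M$ need to be considered. For a given $t$ and $p$, either $x_t=x_0$, or $x_t$ is uniform among the $n-1\ge p^N$ other points. The form $H$ has at most $2hp^{N-1}$ zeros in $\PP^N(\F_p)$, and $x_0$ is not one of them. Thus $H(x_t)=0$ with probability at most $2h/p\le4h/y$. It follows that the orbit meets $V$ modulo $m$ with conditional probability at most
\[
(L+M+1)(4h/y)^{|\mathcal G|}\le\exp\bigl(O(\sqrt y\log y)-(1-o(1))\gamma_1y\bigr).
\]
The theorem follows with $\gamma=\gamma_1/2$.
\end{proof}

\section{A dynamical Hasse principle for ramified morphisms}\label{sec:Hasse}

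\subsection{The local statement}
Keep the hypotheses of Theorem~\ref{thm:Hasse}. After inverting a finite set $S$ of primes, we may extend $X$, $\varphi$ and $P$ to a separated model $\scrX$ of finite type over $\oo_S$. Let $\scrV$, $\scrW$ and $\scrB$ be the reduced closures in $\scrX$ of $V$, $W$ and $B$. Then $\varphi(\scrW)\subseteq\scrW$, and $\varphi^k(\scrV)\subseteq\scrW$ for large $k$. We enlarge $S$ so that $\scrW\cap\Supp\Omega_\varphi=\scrB$ as sets. For $v\notin S$, let $Z_v\subseteq\scrX(\F_v)$ be the cycle in which the reduction of the orbit of $P$ ends.

\begin{proposition}\label{prop:local}
If $v\notin S$ and $Z_v\cap\scrB=\emptyset$, then $v$ separates $P$ from $V$.
\end{proposition}

\begin{proof}
Suppose that $z\in V(K_v)\cap\cC_v(\OO_\varphi(P))$. Then $z\in\scrV(\oo_v)$. As $z$ is not in the orbit, it is the limit of points $\varphi^{n_i}(P)$ with $n_i\to\infty$. So its reduction $x$ lies in $Z_v\cap\scrV$. Hence $Z_v\subseteq\scrW$, and $\varphi$ is unramified at every point of $Z_v$.

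Let $M$ be a multiple of the period of $x$, let $(R,\mm)$ be the local ring of $\scrX$ at $x$, and let $\sigma=(\varphi^M)^*\colon R\to R$. Then $\sigma(\mm)R=\mm$, and $\sigma$ is the identity on $R/\mm=\F_v$. So $\sigma$ is surjective on $\mm/\mm^2$, and hence on each finite ring $R/\mm^k$. Consequently,
\begin{equation}\label{eq:recurrent}
\text{for each $k$, the map $\sigma^{n!}$ is the identity on $R/\mm^k$ for all large $n$.}
\end{equation}

We first reduce to the invariant case. If the components of $V$ are preperiodic, replace $V$ by a component containing $z$. Let $W'$ be the union of the finitely many $V_j$ that occur for infinitely many $j$. Let $\pp$ and $J$ be the ideals in $R$ of the closures of $V$ and $W'$; the ideal $\pp$ is prime. For $f\in J$ and large $n$ we have $\sigma^{n!}(f)\in\pp$. By \eqref{eq:recurrent} and Krull's intersection theorem, $f\in\bigcap_k(\pp+\mm^k)=\pp$. Thus $V\subseteq W'$, so $V$ lies in one of the irreducible periodic varieties $V_j$. As $\dim V_j\le\dim V$, we get $V=V_j$. So in all cases we may assume that $\varphi^m(V)\subseteq V$ for some $m\geq 1$.

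Now take $M$ divisible by $m$. Passing to a subsequence, we may assume that the $n_i$ are increasing and congruent modulo $M$, and that every $\varphi^{n_i}(P)$ reduces to $x$. Put $Q=\varphi^{n_1}(P)$. By \eqref{eq:recurrent}, $\varphi^M$ permutes the finitely many points of $\scrX(\oo_v/\pi^k)$ that reduce to $x$. The reductions of $Q$ and $z$ lie on the same cycle of this permutation. So $Q\equiv\varphi^{Mj}(z)\pmod{\pi^k}$ for some $j\geq0$, and the right side lies on $\scrV$. This holds for all $k$, so $Q\in V(K)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hasse}}
Part (a) is immediate from Proposition~\ref{prop:local}. In (b) we may assume that $P$ is not preperiodic, since a finite orbit is closed.

Let $\Pi$ be the finite set of periodic closed points in the forward orbits of the points of $B$, and let $\Lambda=\varphi^{-1}(\Pi)\setminus\Pi$. Enlarge $S$ so that $\varphi$ is finite on $\scrX$, the closures $\overline\Pi$ and $\overline\Lambda$ are disjoint and finite over $\oo_S$, and $\varphi^{-1}(\overline\Pi)=\overline\Pi\cup\overline\Lambda$.

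Fix a prime $v_0\notin S$. No point of $\overline\Lambda(\F_{v_0})$ is periodic, because its forward images lie in $\overline\Pi$. Since $\scrX(\F_{v_0})$ is finite, there is an $n$ for which $\scrY=\varphi^{-n}(\overline\Lambda)$ has no $\F_{v_0}$-point. The scheme $\scrY$ is finite over $\oo_S$. So a Frobenius element at $v_0$ has no fixed point in $\scrY(\overline K)$, as a fixed point would reduce to an $\F_{v_0}$-point. By the Chebotarev density theorem, the Frobenius elements at a set of primes $v$ of positive Dirichlet density have no fixed point there either. For all but finitely many of these $v$, reduction identifies $\scrY(\overline K)$ with $\scrY(\overline{\F}_v)$, and so $\scrY(\F_v)=\emptyset$. Discard also the finitely many $v$ at which one of $P,\dots,\varphi^n(P)$ reduces into $\overline\Pi$.

Let $v$ be one of the remaining primes, and suppose that $Z_v$ meets $\scrB$. Then some $\varphi^t(P)$ reduces into $\overline\Pi$, and the least such $t$ exceeds $n$. Hence $\varphi^{t-1}(P)$ reduces into $\overline\Lambda$, and $\varphi^{t-1-n}(P)$ reduces to a point of $\scrY(\F_v)$. This is impossible, so Proposition~\ref{prop:local} applies to $v$.\qed

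\begin{remark}
Let $\varphi$ be a postcritically finite endomorphism of $\PP^2$, and let $C$ be the union of the critical curve and its forward images. Part (b) applies to every irreducible preperiodic curve $V$ for which $W$ has no component in $C$. Indeed, $B$ then lies in the finite invariant set $W\cap C$.
\end{remark}

\begin{remark}
In part (a) one cannot allow $B$ to be even a single point. Take $\varphi(x,y)=(x+1,xy)$ on $\Aff^2_\Q$, with $V=\{y=0\}$ and $P=(1,1)$. Then $B=\{(0,0)\}$ and $\varphi^n(P)=(n+1,n!)$, so no prime separates $P$ from $V$.
\end{remark}

\subsection{Arbitrary subvarieties under \'etale maps}
If $\scrX$ is smooth of pure relative dimension $g$ over $\oo_v$, we give $\scrX(\oo_v)$ the measure for which each class modulo $\pi^k$ has mass $q^{-kg}$.

\begin{proposition}\label{prop:points}
Let $\varphi$ be an \'etale endomorphism of such a separated scheme $\scrX$ of finite type. Let $V$ be any closed subvariety of the generic fibre, of codimension $c>\varepsilon_v$. Then $V(K_v)\cap\cC_v(\OO_\varphi(P))=\emptyset$ for all $P\in\scrX(\oo_v)$ outside a closed set of measure zero.
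\end{proposition}

\begin{proof}
The exceptional set is closed, by the argument given for $E_v$ in Section~\ref{sec:prob}. Since $\varphi^n$ is unramified, it is injective on the points of $\scrX(\oo_v/\pi^k)$ with a given reduction. So its fibres on $\scrX(\oo_v/\pi^k)$ have at most $|\scrX(\F_v)|$ elements. Let $Y$ be one of the sets of Lemma~\ref{lem:size}. By Lemma~\ref{lem:iterates}, only $O(q^{k\varepsilon_v}q^{k(g-c)})$ classes modulo $\pi^k$ have an orbit that meets $Y_{(k)}$. Their total mass tends to $0$ as $k\to\infty$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The construction rests on the following observation, which also underlies Floyd's cycle-finding algorithm. If $f$ is a self-map of a finite set, then $f^{2n}=f^n$ for all sufficiently divisible $n$. So if $f$ and $g$ commute, then for such $n$
\begin{equation}\label{eq:idempotent}
(f^2g)^n=f^ng^n=(fg^2)^n.
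\end{equation}
Complex multiplication provides $f$ and $g$ of equal degree with no common iterate. Pairs of this kind were used by Ghioca and Tucker to disprove the original dynamical Manin--Mumford conjecture \cite{GTZ}.

\subsection{Two commuting maps}
Let $E$ be the elliptic curve $y^2=x^3-2x$, with $\Z[i]$ acting by $[i](x,y)=(-x,iy)$. The point $T=(9/4,21/8)$ has infinite order, by the Nagell--Lutz theorem. Put $\beta=1+2i$ and
\[
F(X,Z)=\bigl(X(X^2-2\beta Z^2)^2,\ Z(\beta X^2-2Z^2)^2\bigr).
\]
The addition law gives the classical formula
\[
x([\beta]R)=\frac{x(R)\,(x(R)^2-2\beta)^2}{(\beta x(R)^2-2)^2}\qquad(R\in E).
\]
So $F$ is a homogeneous lift of the map that $[\beta]$ induces on $\PP^1=E/\{\pm1\}$. Its complex conjugate $\overline F$ lifts the map induced by $[\bar\beta]$. Both $F\circ\overline F$ and $\overline F\circ F$ lift the map induced by $[5]$, and both fix the vector $(1,0)$. Hence $F$ and $\overline F$ commute. Define
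\[
G=F\circ F\circ\overline F,\qquad\alpha=\beta^2\bar\beta,\qquad u_n=G^n(9,4)\in\Z[i]^2.
\]
Note that $\alpha/\bar\alpha=\beta/\bar\beta$ is not a root of unity.

\begin{lemma}\label{lem:sequence}
The vectors $u_n$ have the following properties.
\begin{enumerate}
\item[(a)] The two coordinates of $u_n$ are coprime in $\Z[i]$.
\item[(b)] If $n\ge1$, then $u_n\ne\bar u_n$.
\item[(c)] For each $m\geq1$, we have $\operatorname{Im}u_{j!}\equiv0\pmod m$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pp\nmid2$ be a prime of $\Z[i]$. The components of $F$ have no nontrivial common zero modulo $\pp$ with $XZ=0$. A common zero with $XZ\ne0$ would force $2(\beta^2-1)=8(i-1)$ to vanish modulo $\pp$, which it does not. The same holds for $\overline F$. Modulo $1+i$, the vector $(9,4)$ reduces to $(1,0)$, which is fixed by $F$ and $\overline F$. So $u_n$ is nonzero modulo every prime.

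(b) The vectors $u_n$ and $\bar u_n$ represent $x([\alpha^n]T)$ and $x([\bar\alpha^n]T)$. If they were equal, then $[\alpha^n\mp\bar\alpha^n]T=0$, and so $\alpha^n=\pm\bar\alpha^n$.

(c) Apply \eqref{eq:idempotent} to $F$ and $\overline F$, acting on the finite set $(\Z[i]/2m)^2$. For large $j$ it gives $G^{j!}(9,4)\equiv\overline G^{\,j!}(9,4)\pmod{2m}$. The difference of the two sides is $2i\operatorname{Im}u_{j!}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Define integral forms $\varphi_0,\dots,\varphi_3$ of degree $125$ by
\[
G(x_0+ix_1,\ x_2+ix_3)=(\varphi_0+i\varphi_1,\ \varphi_2+i\varphi_3).
\]
In the coordinates $u=(x_0+ix_1,x_2+ix_3)$ and $w=(x_0-ix_1,x_2-ix_3)$, they give the map $(u,w)\mapsto(G(u),\overline G(w))$. So they have no nontrivial common zero, and
\[
\varphi=[\varphi_0:\varphi_1:\varphi_2:\varphi_3:x_4^{125}:\dots:x_N^{125}]
\]
is an endomorphism of $\PP^N_\Q$. Identify $\Z[i]^2$ with $\Z^4$ by taking real and imaginary parts.

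(a) Let $P=[u_1:0:\dots:0]$, and let $V$ be the line on which all coordinates other than $x_0$ and $x_2$ vanish. Then $\varphi^n(P)=[u_{n+1}:0:\dots:0]$, and these coordinates are coprime integers by Lemma~\ref{lem:sequence}(a). By Lemma~\ref{lem:sequence}(b) the orbit misses $V$. By Lemma~\ref{lem:sequence}(c), for each $m$ the point $\varphi^{j!-1}(P)$ reduces into $V(\Z/m\Z)$ for all large $j$.

It remains to show that $V$ is not preperiodic. On $V$ we have $u=w$. So the map $[u:w]\mapsto([u],[w])$ sends $\varphi^n(V)$ onto the curve
\[
D_n=\bigl\{\bigl(x([\alpha^n]R),\,x([\bar\alpha^n]R)\bigr):R\in E\bigr\}\subset\PP^1\times\PP^1.
\]
If $D_n=D_{n'}$, then there is an $R$ with $[\alpha^n]T=\pm[\alpha^{n'}]R$ and $[\bar\alpha^n]T=\pm[\bar\alpha^{n'}]R$. Eliminating $R$ gives $\alpha^n\bar\alpha^{n'}=\pm\bar\alpha^n\alpha^{n'}$, and therefore $n=n'$.

(b) Let $V'=\{x_1=x_3=0\}$ and $P'=[u_1:t:0:\dots:0]$, where $t$ is a positive integer. As in (a), the orbit of $P'$ misses $V'$, and for each $m$ the point $\varphi^{j!-1}(P')$ lies on $V'$ modulo $m$ for all large $j$. Choose $A>0$ with $\|G(u)\|\le A^{124}\|u\|^{125}$ on $\mathbb C^2$, and take $t>A\|u_1\|$. Then
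\[
A\|u_{n+1}\|/t^{125^n}\le(A\|u_1\|/t)^{125^n}\longrightarrow0.
\]
So in $\PP^N(\mathbb R)$ the orbit converges to $[0:0:0:0:1:0:\dots:0]$, which lies on $V'$. The adelic space of $\PP^N$ is compact, so the sequence $\varphi^{j!-1}(P')$ has a limit point. Any such point lies on $V'$ at every place.\qed

\subsection{Closing remarks}\label{subsec:closing}
The same idea shows that preperiodicity cannot be dropped from Theorem~\ref{thm:Hasse}, even for maps that are both \'etale and polarized. Over $K=\Q(i)$, take $\varphi=([\alpha],[\bar\alpha])$ on $E\times E$, let $P=([\alpha]T,[\bar\alpha]T)$, and let $V$ be the diagonal. The orbit misses $V$, and $V$ is not preperiodic. For every prime $v$, the group $E(K_v)$ is the inverse limit of the finite $\Z[i]$-modules $E(K_v)/mE(K_v)$. So \eqref{eq:idempotent} shows that every $v$-adic limit point of $\varphi^{j!-1}(P)$ lies on $V$.

We have not settled the following questions.
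\begin{enumerate}
\item For a hypersurface over $\Q$, with $N\geq 2$ and $d$ fixed, we do not prove that the density in Theorem~\ref{thm:maps} is exactly $1$. This is the boundary case $c=\varepsilon_v$ of the dimension count. The proof of part (b) controls only the primes up to $d/N$.
\item For endomorphisms of $\PP^N$ of degree at least $2$, the criterion is true for $N=1$ by \cite{SV} and false for $N\ge3$ by Theorem~\ref{thm:counter}. We do not know the answer for $N=2$. Nor do we know whether the real closure of the orbit in Theorem~\ref{thm:counter}(a) meets the line $V$.
\item It is conjectured in \cite[\S4.6]{AKNTVV} that a point which is periodic modulo almost all primes under a polarized endomorphism is itself periodic. Our results do not decide this.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKNTVV} E. Amerik, P. Kurlberg, K. Nguyen, A. Towsley, B. Viray and J. F. Voloch, \emph{Evidence for the dynamical Brauer--Manin criterion}, Exp. Math. \textbf{25} (2016), 54--65. Numbering as in arXiv:1305.4398.

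\bibitem{Bacik} P. Bacik, \emph{Twisted rational zeros and local-global principles for linear recurrence sequences}, arXiv:2609.16392.

\bibitem{BGHKST} R. L. Benedetto, D. Ghioca, B. Hutz, P. Kurlberg, T. Scanlon and T. J. Tucker, \emph{Periods of rational maps modulo primes}, Math. Ann. \textbf{355} (2013), 637--660.

\bibitem{BH} Cs. Bert\'ok and L. Hajdu, \emph{A Hasse-type principle for exponential Diophantine equations and its applications}, Math. Comp. \textbf{85} (2016), 849--860.

\bibitem{Fakhruddin} N. Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001), 173--178.

\bibitem{GTZ} D. Ghioca, T. J. Tucker and S.-W. Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011), 5109--5122.

\bibitem{HS} L.-C. Hsia and J. H. Silverman, \emph{On a dynamical Brauer--Manin obstruction}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 235--250; arXiv:0801.3045.

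\bibitem{Huang} K. Huang, \emph{A gap principle for subvarieties with finitely many periodic points}, arXiv:1808.02849.

\bibitem{MW} K. Mallahi Karai and C. Wei\ss, \emph{Dimensions of orbit closures and discrepancy for dynamical $p$-adic sequences}, arXiv:2607.26897.

\bibitem{Poonen} B. Poonen, \emph{Heuristics for the Brauer--Manin obstruction for curves}, Exp. Math. \textbf{15} (2006), 415--420.

\bibitem{Poonen14} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{Siksek} S. Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory \textbf{7} (2013), 765--793.

\bibitem{SV} J. H. Silverman and J. F. Voloch, \emph{A local-global criterion for dynamics on $\PP^1$}, Acta Arith. \textbf{137} (2009), 285--294.

\end{thebibliography}

\end{document}
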